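\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
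\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\init}{in}

\title{The irreducible components of the boundary of the sonc-cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Agiform, algebraic boundary, discriminant, regular subdivision, sum of nonnegative circuit polynomials}

\begin{document}

\begin{abstract}
We determine the algebraic boundary of the sonc-cone for every integral support set. Apart from one hyperplane for each vertex of the Newton polytope, its irreducible components correspond bijectively to certain connected faces of the Reznick cone, and each is the $A$-discriminant of a lifted support set. We compute the dimension of every $\Lambda$-discriminant and of its intersection with the boundary, which solves two problems of Forsg{\aa}rd and de Wolff, and we decompose the boundary into analytic cells with explicit closures. As applications, we find all degrees in the univariate case, treat nonnegativity on $\R^n$, and determine how fast the number of components grows.
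\end{abstract}

\maketitle

\section{Introduction}

The \emph{algebraic boundary} of a semi-algebraic convex cone is the Zariski closure of its Euclidean boundary. It measures how hard the cone is to describe, as every quantifier-free description must account for each irreducible component. For the cone of nonnegative forms it is the classical discriminant \cite{Nie12}. For sums of squares, a second component of very large degree appears already for ternary sextics and quaternary quartics \cite{BHORS12}. Sinn \cite{Sin15} showed that, in general, the components are projectively dual to certain families of extreme rays of the dual cone. To list these families for a given cone is usually difficult.

\smallskip
This article does so for the standard sparse certificate of nonnegativity. Let $A\subset\R^n$ be a \emph{support set} of finite cardinality $N\geq1$, with \emph{Newton polytope} $\cN=\conv(A)$. We identify an exponential sum
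\[
f(x)=\sum_{\alpha\in A}a_\alpha\,e^{\ip{\alpha}{x}}
\]
with its coefficient vector in $\R^A$. If $A$ is \emph{integral}, that is, $A\subset\Z^n$, then $f$ is a Laurent polynomial on the positive orthant. For $B\subset A$ we regard $\R^B$ as a coordinate subspace of $\R^A$. The product $*$ and the exponential of vectors are taken coordinatewise.

A \emph{simplicial circuit} $c\subset A$, or \emph{circuit} for short, consists of the vertices of a simplex of positive dimension and an \emph{inner point} $\beta$ in its relative interior. Let $\bc\in\R^c$ have the entry $-1$ at $\beta$ and the barycentric coordinates of $\beta$ at the vertices. We call $c$ \emph{tight} for $y\in\R^A$ if $\ip{\bc}{y}=0$, that is, if $y$ is affine on $c$. In that case $e^{-y}*\bc$ is a nonnegative exponential sum, called an \emph{agiform} after Reznick \cite{Rez89}. The \emph{sonc-cone} $\cS_A$ is the convex cone generated by the agiforms and the monomials $\one_\alpha$, $\alpha\in A$. It goes back to Iliman and de Wolff \cite{IdW16} and, under the name \emph{sage}, to Chandrasekaran and Shah \cite{CS16}. See \cite{MCW21,Wan22} and \cite[\S3]{FdW22} for the equivalence of the various definitions.

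\smallskip
The boundary of $\cS_A$ was studied by Forsg{\aa}rd and de Wolff \cite{FdW22}. To each regular subdivision $\Lambda$ of $\cN$ they attached a \emph{$\Lambda$-discriminant} $D_\Lambda$. Their main theorem says that these sets, together with the coordinate hyperplanes, cover $\partial\cS_A$ \cite[Theorems 1.2 and 7.4]{FdW22}. The cover is far from minimal: a $\Lambda$-discriminant can fill $\R^A$, have large codimension, or be a hypersurface that merely crosses the boundary. They stratified the boundary for $n=1$, and singled out two open problems for $n>1$, namely to find the dimension of $D_\Lambda$ and that of $D_\Lambda\cap\partial\cS_A$. Other work has described the extreme rays of the sonc-cone \cite{KNT21}, its exposed rays \cite{DLR25}, faces exposed by real zeros \cite{Dre21}, and the boundary for nonseparable signed supports, where a single discriminant suffices \cite{FFT25}.

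\smallskip
We replace the cover by an exact and irredundant description. It is indexed by faces of the \emph{Reznick cone} $\cR_A$ of \cite{FdW22}, the polyhedral cone generated by all the vectors $\bc$. The \emph{circuits of} a face $G$ are those with $\bc\in G$.

\begin{definition}
The \emph{support} $A_G$ of a face $G$ of $\cR_A$ is the union of its circuits. Join two points of $A_G$ if they lie in a common circuit of $G$. The connected components of this graph are the \emph{blocks} of $G$, and $b(G)$ is their number. A subset of $A$ is \emph{facial} if it is the intersection of $A$ with a union of faces of $\cN$, where $\cN$ itself counts as a face. We say that $G$ is \emph{bounding} if $b(G)=1$ and $A_G$ is facial.
\end{definition}

Let $\cK_A$ be the dual cone of $\cR_A$, let $G^\diamond=\cK_A\cap G^\perp$, and write $X^\circ$ for the relative interior of a convex set $X$. For a vertex $\alpha$ of $\cN$ and a bounding face $G$, define the \emph{sheets}
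\[
\Sigma_\alpha=\cS_{A\setminus\{\alpha\}}^\circ,\qquad
\Sigma_G=\big\{\,e^{-y}*u+h\ \big|\ y\in(G^\diamond)^\circ,\ u\in G^\circ,\ h\in\cS^\circ_{A\setminus A_G}\big\}.
\]
If $A$ is integral, choose a matrix whose rows form a basis of the lattice $G^\perp\cap\Z^{A_G}$. Its columns form a support set $\hat A_G$, which lifts $A_G$ to a space of possibly larger dimension. Let $\Delta_G$ be the $\hat A_G$-discriminant of Gelfand, Kapranov, and Zelevinsky \cite{GKZ94}, a polynomial in the variables $a_\alpha$, $\alpha\in A_G$.

\begin{thm}\label{thm:Main}
For every support set $A$, the sheets are pairwise disjoint, connected, real analytic hypersurfaces. Each is open in $\partial\cS_A$, and their union is dense in $\partial\cS_A$.

If $A$ is integral, then the algebraic boundary of $\cS_A$ is defined by the polynomial
\[
\prod_{\alpha\text{ vertex of }\cN}a_\alpha\ \cdot\prod_{G\text{ bounding}}\Delta_G .
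\]
Its factors are nonconstant, irreducible over $\C$, and pairwise nonproportional. Each defines the Zariski closure of the corresponding sheet.
\end{thm}

Thus every component is an ordinary discriminant, and the degree formulas of \cite{DFS07,MT11} apply to it.

Our second result solves the two dimension problems. For a regular subdivision $\Lambda$, the circuits contained in cells of $\Lambda$ generate a face $G_\Lambda$ of $\cR_A$. Let $L_\Lambda\subset G_\Lambda^\perp$ consist of the restrictions to $A$ of the continuous functions that are affine on each cell. In this notation (see Remark~\ref{rem:Translation}), with $G=G_\Lambda$,
\begin{equation}\label{eq:DLambda}
D_\Lambda=\big\{\,e^{-y}*u+h\ \big|\ y\in L_\Lambda,\ u\in\spn G,\ h\in\R^{A\setminus A_G}\big\}.
\end{equation}
Let $W_G\subset G^\perp$ be the space of all $y\in\R^A$ that are constant on each block of $G$.

\begin{thm}\label{thm:Dimension}
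Let $A$ be a support set, let $\Lambda$ be a regular subdivision, and let $G=G_\Lambda$. Then
\[
\codim D_\Lambda=b(G)+\dim\big(G^\perp/(L_\Lambda+W_G)\big).
\]
The second term vanishes if each maximal cell is a simplex or has a point of $A$ in its relative interior. Moreover,
\[
\dim(D_\Lambda\cap\partial\cS_A)=
\begin{cases}
\dim D_\Lambda&\text{if some nonempty union of blocks of $G$ is facial,}\\
\dim D_\Lambda-1&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{remark}[The stratification]
In Theorem~\ref{thm:Cells} we partition all of $\partial\cS_A$ into analytic cells and compute the closure of each cell. The frontier condition holds along an explicit class of cells. For univariate support sets, and for the generic support sets of \cite[\S8]{FdW22}, this class covers every boundary point with nonzero vertex coefficients. It does not hold along all cells. By Example~\ref{ex:Frontier}, this cannot be repaired by strata defined through sonc-supports and singular loci.
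\end{remark}

As applications, we give a closed formula for $\deg\Delta_G$ when $n=1$, and we determine the algebraic boundary of the original cone $\cC_A$ of \cite{IdW16}, which certifies nonnegativity of polynomials on all of $\R^n$. For binary forms of degree $2\delta$, the latter has exactly $3^{\delta-1}$ components. In general, the size of the algebraic boundary is as follows.

\begin{thm}\label{thm:Count}
\emph{(a)} Fix $n$, and let $A=\{\alpha\in\N^n\mid \alpha_1+\dots+\alpha_n\leq2\delta\}$. For both $\cS_A$ and $\cC_A$, the number of components and the degree of the algebraic boundary are $2^{\Theta(\delta^n)}$ as $\delta\to\infty$.

\emph{(b)} Let $\nu(N,n)$ be the largest number of components of the algebraic boundary of $\cS_A$, over all $A\subset\Z^n$ with at most $N$ points, and let $m=\min(n,N/2)$. As $N\to\infty$, uniformly in $n$,
\[
\log\nu(N,n)=
\begin{cases}
\Theta(N)&\text{if }n\leq2,\\
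\Theta\big(mN\log(N/m)\big)&\text{if }n\geq3.
\end{cases}
\]
\end{thm}

The Reznick cone, and the idea of parametrizing the boundary by agiforms arranged along a regular subdivision, are due to \cite{FdW22}. Our proofs do not use the main theorem of that paper. They start from the known description of the dual of the sonc-cone \cite{CS16,DNT21,KNT21}. The two main points are that the parametrization by faces of $\cR_A$ is injective up to rescaling the blocks, and that it is an immersion.

\subsection{Disposition}
Sections~\ref{sec:Circuits} and~\ref{sec:Sonc} collect facts on the Reznick cone and on the dual of the sonc-cone. In \S\ref{sec:Types} we attach a type and canonical parameters to each point of $\cS_A$. We prove Theorems~\ref{thm:Main} and~\ref{thm:Dimension} and construct the cells in \S\ref{sec:Boundary}. The univariate case and the cone $\cC_A$ are treated in \S\ref{sec:Univariate} and \S\ref{sec:Polynomials}, and Theorem~\ref{thm:Count} is proved in \S\ref{sec:Count}.

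\section{Preliminaries on the Reznick cone}\label{sec:Circuits}

All sets whose dimension we take are definable in the real exponential field, which is o-minimal \cite{Wil96}. Their dimension therefore has the same basic properties as that of semi-algebraic sets \cite{vdD98}.

\subsection{Circuits and facial sets}
A \emph{dependency} of $B\subset A$ is a vector in $\R^B$ that is orthogonal to all affine functions. The dependencies of a circuit $c$ are the multiples of $\bc$. The next lemma is standard; compare \cite[\S2]{FdW22}.

\begin{lemma}\label{lem:Caratheodory}
A dependency whose only negative entry is at $\beta$ is a nonnegative combination of vectors $\bc$ with inner point $\beta$. If $|B|>1$ and $\beta\in B\cap\conv(B)^\circ$, then the circuits in $B$ with inner point $\beta$ cover $B$ and span all dependencies of $B$.
\end{lemma}

\begin{proof}
The representations of $\beta$ as a convex combination of the other points form a polytope, whose vertices have affinely independent supports. This gives the first claim. For the second, $B$ has a dependency that is positive on $B\setminus\{\beta\}$, and so are all nearby dependencies.
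\end{proof}

It follows that $U\subset A$ is facial if and only if every circuit with inner point in $U$ is contained in $U$.

\subsection{Faces and regular subdivisions}
By Lemma~\ref{lem:Caratheodory}, $\cK_A$ consists of the restrictions to $A$ of convex functions. (This cone is also the tropicalization of the moment cone \cite{BRSVY22}.) The convex envelope $\psi$ of $y\in\cK_A$ agrees with $y$ on $A$. Its domains of linearity form a regular subdivision $\Lambda$, and every regular subdivision arises in this way.

A circuit is tight for $y$ if and only if it lies in a cell of $\Lambda$. Indeed, if $c$ is tight, then an affine function that supports $\psi$ at the inner point agrees with $y$ on $c$. Hence $G_\Lambda=\cR_A\cap y^\perp$ is a face of $\cR_A$. A vertex of $\Lambda$ is not the inner point of any circuit of $G_\Lambda$. By Carath\'eodory's theorem, every other point of $A$ is the inner point of a circuit of $G_\Lambda$ whose vertices are vertices of $\Lambda$.

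\begin{lemma}\label{lem:Subdivisions}
For each face $G$ of $\cR_A$ there is a regular subdivision $\Lambda$ with $G_\Lambda=G$ and $L_\Lambda=G^\perp$. Moreover, $L_\Lambda=G_\Lambda^\perp$ whenever each maximal cell of $\Lambda$ is a simplex or has a point of $A$ in its relative interior.
\end{lemma}

\begin{proof}
The set $(G^\diamond)^\circ$ is open in $G^\perp$, and it is covered by the finitely many subspaces $L_\Lambda$ with $G_\Lambda=G$. So one of them equals $G^\perp$. Under the hypothesis of the second claim, the circuits in a maximal cell $\lambda$ span the dependencies of $A\cap\lambda$. This is clear for a simplex, and otherwise follows from Lemma~\ref{lem:Caratheodory}. Thus each $y\in G_\Lambda^\perp$ is affine on $A\cap\lambda$. The affine extensions agree on common faces, since these have their vertices in $A$.
\end{proof}

We have $\dim W_G=b(G)+|A\setminus A_G|$. If $w\in W_G$, then multiplication by $e^{w}$ rescales each circuit vector of $G$ by a positive number. It therefore preserves $G$, $G^\circ$, and $\spn G$. We put
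\[
Q_G=G^\diamond+W_G,
\]
which is a full-dimensional polyhedral cone in $G^\perp$.

\section{Preliminaries on the dual of the sonc-cone}\label{sec:Sonc}

The cone $\cS_A$ is full-dimensional, closed, and pointed \cite[Proposition 2.10]{KNT21}. We set $\cS_\varnothing=\{0\}$. By \cite[Theorem 3.5]{KNT21}, the dual cone $\cS_A^*$ consists of all $v\geq0$ such that
\[
v_\beta\leq\prod_{\alpha\in c\setminus\{\beta\}}v_\alpha^{\bc_\alpha}
\]
for every circuit $c$ with inner point $\beta$. Equivalently,
\begin{equation}\label{eq:Dual}
\cS_A^*=\big\{\,e^{y}\in\R^U\ \big|\ U\subset A\text{ facial},\ y\in\cK_U\big\}.
\end{equation}

\begin{lemma}\label{lem:Equality}
Let $v\in\cS_A^*$, and let $g=e^{-y}*\bc$ be an agiform. Then $\ip{g}{v}=0$ if and only if $v|_c=\kappa\,e^y|_c$ for some $\kappa\geq0$.
\end{lemma}

\begin{proof}
Put $p=e^{-y}*v$. Then $p_\beta\leq\prod p_\alpha^{\bc_\alpha}\leq\sum\bc_\alpha p_\alpha$, where $\alpha$ runs over the vertices of $c$. The outer terms differ by $\ip{g}{v}$, and they are equal exactly when $p$ is constant on $c$.
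\end{proof}

\begin{lemma}\label{lem:Facial}
Let $U\subset A$ be facial, let $M=A\setminus U$, and let $y\in\cK_U$.
\begin{enumerate}
\item[(a)] If $f\in\cS_A$, then $f|_U\in\cS_U$.
\item[(b)] The face of $\cS_A$ exposed by $e^y\in\R^U$ is $e^{-y}*(\cR_U\cap y^\perp)+\cS_M$.
\item[(c)] Let $y'\in\cK_M$. For large $t$, the vector equal to $y+t$ on $U$ and to $y'$ on $M$ lies in $\cK_A$, and none of its tight circuits meets both $U$ and $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A circuit that meets both $U$ and $M$ has its inner point in $M$. Hence $\bc|_U$ is nonnegative and nonzero, which gives (a) and (c). The face in (b) is generated by the monomials and agiforms orthogonal to $e^y$, and Lemma~\ref{lem:Equality} identifies the latter.
\end{proof}

\section{Types of exponential sums}\label{sec:Types}

\subsection{Existence and uniqueness of parameters}
Repeated use of Lemma~\ref{lem:Facial}(b) leads to the following notion.

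\begin{definition}
A \emph{type} is a pair $\tau=(U,G)$, where $U\subset A$ and $G$ is a face of $\cR_A$, with the following property. There is a partition $U=U_1\sqcup\dots\sqcup U_r$ into $r\geq0$ nonempty sets such that $U_i$ is facial in $A\setminus(U_1\cup\dots\cup U_{i-1})$, and each circuit of $G$ lies in a single $U_i$. We write $M=A\setminus U$ and
\[
F(\tau,y)=e^{-y}*G+\cS_M\qquad\text{for }y\in Q_G.
\]
Types are partially ordered by setting $(U',G')\preceq(U,G)$ if $U\subset U'$ and every circuit of $G'$ that meets $U$ is a circuit of $G$.
\end{definition}

\begin{prop}\label{prop:Types}
\begin{enumerate}
\item[(a)] Each $F(\tau,y)$ is a face of $\cS_A$.
\item[(b)] Each $f\in\cS_A$ lies in the relative interior of some $F(\tau,y)$.
\item[(c)] We have $F(\tau',y')\subset F(\tau,y)$ if and only if $\tau'\preceq\tau$ and $y'-y\in W_{G\cap G'}$.
\end{enumerate}
\end{prop}

\begin{proof}
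(a) We may assume that $y\in G^\diamond$. Let $H=\sum_i(\cR_{U_i}\cap y^\perp)$. Applying Lemma~\ref{lem:Facial}(b) $r$ times shows that the direct sum $e^{-y}*H+\cS_M$ is a face of $\cS_A$. Since $G\subset H\subset\cR_A$, the cone $G$ is a face of $H$, and the claim follows.

(b) If $f$ is not an interior point, then a nonzero element of \eqref{eq:Dual} vanishes on $f$. By Lemma~\ref{lem:Facial}(b), we get $f=e^{-y_1}*u_1+f'$ with $f'\in\cS_{A\setminus U_1}$, where $U_1$ is facial and nonempty. Continuing with $f'$, we arrive at
\[
f=\sum_{i=1}^re^{-y_i}*u_i+h,\qquad y_i\in\cK_{U_i},\quad u_i\in\cR_{U_i}\cap y_i^\perp,\quad h\in\cS_M^\circ.
\]
Start from the strictly convex function $\|\alpha\|^2$ on $M$, and apply Lemma~\ref{lem:Facial}(c) for $i=r,\dots,1$. This gives $y\in\cK_A$ that differs from $y_i$ by a constant on $U_i$, such that each tight circuit lies in a single $U_i$. After rescaling the $u_i$, we have $f=e^{-y}*u+h$ with $u\in\cR_A\cap y^\perp$. Let $G$ be the smallest face of $\cR_A$ containing $u$. Then $y\in G^\diamond$, so $\tau=(\bigcup_iU_i,G)$ is a type, and $f\in F(\tau,y)^\circ$.

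(c) The elements of $G$ have coordinate sum zero. Hence
\begin{equation}\label{eq:Monomials}
\one_\alpha\in F(\tau,y)\quad\Longleftrightarrow\quad\alpha\in M.
\end{equation}
So the inclusion implies that $U\subset U'$. Let $c$ be a circuit of $G'$ that meets $U$. Then $(e^{y-y'}*\bc)|_U$ lies in $G$. It is a nonzero dependency of $c$, and thus a positive multiple of $\bc$. Therefore $\bc\in G$, and $y-y'$ is constant on $c$. This proves both conditions. Conversely, they imply that $\cS_{M'}\subset\cS_M$, and that for each circuit $c$ of $G'$ the agiform $e^{-y'}*\bc$ lies in $e^{-y}*G$ or in $\cS_M$.
\end{proof}

Consequently, $f\in\cS_A$ determines $\tau$, which we call the \emph{type of $f$}, and it determines $y$ modulo $W_G$. It lies on the boundary if and only if $U\neq\varnothing$. In the language of \cite[\S4]{FdW22}, the circuits of $G$ form the singular part of the sonc-support of $f$, the vector $y$ records their singular loci, and $M$ is the set of monomials in the sonc-support.

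\subsection{The rank of the parametrization}

\begin{prop}\label{prop:Immersion}
Let $G$ be a face of $\cR_A$, and let $L$ be a complement of $W_G$ in $G^\perp$. The map
\[
\Phi(y,u,h)=e^{-y}*u+h
\]
is an immersion on $L\times G^\circ\times\R^{A\setminus A_G}$. If $\tau=(U,G)$ is a type, then $\Phi$ maps $(L\cap Q_G)\times G^\circ\times\cS_M^\circ$ homeomorphically onto the set of exponential sums of type $\tau$. This set has codimension $b(G)+|U\setminus A_G|$ in $\R^A$.
\end{prop}

\begin{proof}
Suppose that $(z,\dot u,\dot h)$ lies in the kernel of the differential at $(y,u,h)$. Then $\dot h=0$ and $z*u=\dot u\in\spn G$. Since $u\in G^\circ$, we can write $u=\sum t_c\bc$ with $t_c>0$ for every circuit $c$ of $G$. Let $\beta(c)$ be the inner point of $c$. As $z\in G^\perp$, the entry $z_{\beta(c)}$ is the weighted mean of the other entries of $z$ on $c$, and
\[
0=\ip{z*u}{z}=\sum_ct_c\sum_{\alpha\in c}\bc_\alpha z_\alpha^2
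=\sum_ct_c\sum_{\alpha\in c\setminus\{\beta(c)\}}\bc_\alpha\,(z_\alpha-z_{\beta(c)})^2 .
\]
Hence $z\in W_G\cap L=\{0\}$, and then $\dot u=0$.

The restricted map is bijective by Proposition~\ref{prop:Types}. To see that its inverse is continuous, let $B$ be a block of $G$. Then $f|_B=\sum_{c\subset B}t_c\,e^{-y}*\bc$, summed over the circuits of $G$ in $B$. These circuits connect $B$. By Lemma~\ref{lem:Equality}, the only unit vector in $\cS_B^*$ orthogonal to $f|_B$ is therefore the normalization of $e^y|_B$. By compactness it depends continuously on $f$. Hence so do $y$ modulo $W_G$, and then $u$ and $h$.

Finally, $\dim L+\dim G+|M|=N-\dim W_G+|M|=N-b(G)-|U\setminus A_G|$.
\end{proof}

\section{The boundary and its discriminants}\label{sec:Boundary}

\subsection{The proof of Theorem~\ref{thm:Main}}
For integral $A$ and a bounding face $G$, consider the group
\[
T_G=\big\{\,v\in(\C^*)^{A_G}\ \big|\ v^\ell=1\text{ for all }\ell\in\Z^A\cap\spn G\,\big\}.
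\]
It is a connected torus, because the lattice is saturated, and it contains the scalars. Let $X_G\subset\mathbb P(\C^{A_G})\subset\mathbb P(\C^A)$ be the closure of its image. This is the toric variety of $\hat A_G$. By definition, $\Delta_G$ is the equation of the dual variety of $X_G$, provided that this is a hypersurface.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Proposition~\ref{prop:Immersion}, a type has codimension one in exactly two cases: either $G=\{0\}$ and $U$ is a single point, or $b(G)=1$ and $U=A_G$. In both cases $r=1$, so $U$ is facial. These types thus correspond to the vertices of $\cN$ and to the bounding faces. The sheet of such a type is its subset given by $y\in Q_G^\circ=(G^\diamond)^\circ+W_G$.

It follows that the sheets are disjoint, and that each is the image of an open convex subset of $\R^{N-1}$ under an analytic embedding. Since $\partial\cS_A$ is a topological manifold of dimension $N-1$, they are open in it by invariance of domain. The rest of $\partial\cS_A$ has dimension at most $N-2$, so their union is dense.

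Let $A$ be integral. The Zariski closure of $\Sigma_\alpha$ is the hyperplane $a_\alpha=0$, which is dual to a coordinate point. The tangent space of $T_G$ at $v$ is spanned by $v*(G^\perp\cap\R^{A_G})$. Hence the cone over the dual variety of $X_G\subset\mathbb P(\C^A)$ is the closure of the image of the Horn--Kapranov map
\[
T_G\times\spn_\C G\times\C^{A\setminus A_G}\longrightarrow\C^A,\qquad(v,u,h)\longmapsto v^{-1}*u+h.
\]
The sheet $\Sigma_G$ is the image of a Zariski dense subset of the domain. It is therefore Zariski dense in this cone, which is an irreducible proper subvariety of $\C^A$. As $\dim\Sigma_G=N-1$, the cone is a hypersurface, with equation $\Delta_G$.

By biduality \cite[Chapter 1, Theorem 1.1]{GKZ94}, this hypersurface determines $X_G$, which is not a point. In turn, $X_G$ determines $A_G$, $T_G$, and $G=\cR_A\cap\spn G$. So distinct sheets have distinct Zariski closures.
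\end{proof}

\begin{example}
Let $\alpha_0,\dots,\alpha_5$ be $(0,0)$, $(2,0)$, $(3,0)$, $(1,1)$, $(2,1)$, $(1,2)$. The Reznick cone is a cone over a quadrilateral, with rays given in cyclic order by
\[
c_1=\{\alpha_0,\alpha_1,\alpha_3,\alpha_5\},\quad c_2=\{\alpha_2,\alpha_4,\alpha_5\},\quad c_3=\{\alpha_0,\alpha_1,\alpha_2\},\quad c_4=\{\alpha_0,\alpha_3,\alpha_4,\alpha_5\}.
\]
All nine nonzero faces have one block. The supports of the three faces generated by $\bc_1$, by $\bc_4$, and by both contain the interior point $\alpha_3$ but miss $\alpha_2$, so they are not facial. The other six faces are bounding. They account for the six discriminants found in \cite[Example 7.10]{FdW22}.
\end{example}

\subsection{The proof of Theorem~\ref{thm:Dimension}}

\begin{remark}\label{rem:Translation}
In \cite[Definition 1.1]{FdW22}, the agiform of a circuit $c$ in a cell $\lambda$ is translated by a vector $w_\lambda\in\R^n$, where $w_\lambda-w_\mu$ is orthogonal to $\lambda\cap\mu$ whenever two cells meet. This condition says that, near each point of $\cN$, the $w_\lambda$ are the gradients of a continuous function that is affine on cells. As $\cN$ is simply connected, there is such a function on all of $\cN$. If $y\in L_\Lambda$ is its restriction to $A$, then the translated agiform is a positive multiple of $e^{-y}*\bc$. Every $y\in L_\Lambda$ occurs, which gives \eqref{eq:DLambda}.
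\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Dimension}]
Let $L'$ be a complement of $L_\Lambda\cap W_G$ in $L_\Lambda$. Then $D_\Lambda=\Phi(P)$, where
\[
P=L'\times\spn G\times\R^{A\setminus A_G}.
\]
By Proposition~\ref{prop:Immersion}, $\Phi$ is an immersion on the open convex subset $P^+$ given by $u\in G^\circ$. Hence
\[
\dim D_\Lambda=\dim P=\dim(L_\Lambda+W_G)+\dim G-b(G).
\]
This is the first formula, and the claim after it follows from Lemma~\ref{lem:Subdivisions}.

Suppose that a nonempty union $U$ of blocks is facial. A vector in $\cK_A$ that induces $\Lambda$ is interior to $L_\Lambda\cap\cK_A$ in $L_\Lambda$. For $y\in L_\Lambda\cap\cK_A$, $u\in G^\circ$, and $h\geq0$, the sum $\Phi(y,u,h)$ lies in $\cS_A$ and is orthogonal to $e^y|_U\in\cS_A^*$. Thus $\Phi$ maps a nonempty open subset of $P^+$ into $\partial\cS_A$, and $\dim(D_\Lambda\cap\partial\cS_A)=\dim D_\Lambda$.

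Suppose now that there is no such union, and let $Z=P\cap\Phi^{-1}(\partial\cS_A)$. Assume that $Z$ has an interior point $(y,u,h)$, and choose a nonzero $v\in\cS_A^*$ orthogonal to its image. The linear function $(u',h')\mapsto\ip{\Phi(y,u',h')}{v}$ has a local minimum at $(u,h)$, so it is zero. Hence $\supp v\subset A_G$, and by Lemma~\ref{lem:Equality} each circuit of $G$ is contained in $\supp v$ or disjoint from it. So $\supp v$ is a union of blocks. It is facial by \eqref{eq:Dual}, a contradiction. We conclude that $\dim Z\leq\dim P-1$.

The open subset of $P^+$ given by $h>0$ maps into $\cS_A$ and is not contained in $Z$. So some point of $P^+$ maps to the interior of $\cS_A$. Since $A$ is facial, we have $A_G\neq A$, and by making an entry of $h$ very negative we find a point of $P^+$ that maps outside $\cS_A$. Therefore $Z\cap P^+$ separates $P^+$, and has dimension $\dim P-1$. So does its image under the immersion $\Phi$.
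\end{proof}

\begin{corollary}
The set $D_\Lambda$ has dimension $N-1$ and meets $\partial\cS_A$ in dimension $N-1$ if and only if $G=G_\Lambda$ is bounding and $L_\Lambda+W_G=G^\perp$. Every bounding face arises from such a subdivision. If $A$ is integral, the Zariski closure of such a $D_\Lambda$ is $\{\Delta_G=0\}$.
\end{corollary}

\begin{proof}
If $b(G)=0$, then $D_\Lambda=\R^A$. So the first claim follows from Theorem~\ref{thm:Dimension}, and the second from Lemma~\ref{lem:Subdivisions}. For the third, $D_\Lambda$ contains $\Sigma_G$ and lies in the image of the Horn--Kapranov map.
\end{proof}

\begin{example}
Let $A$ consist of the vertices and edge midpoints of $[0,2]^2$. There is one circuit on each edge. The bounding faces correspond to the $13$ nonempty connected sets of edges, so the algebraic boundary has $17$ components. For $G=\cR_A$ we have $\dim G^\perp=4$. The trivial subdivision has $\dim L_\Lambda=3$, and its $\Lambda$-discriminant has codimension two. Both subdivisions by a diagonal give the component $\{\Delta_G=0\}$.
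\end{example}

\subsection{A cell decomposition of the boundary}
For each type $\tau=(U,G)$, choose a polyhedral fan $\cF_\tau$ with support $Q_G$, all of whose cones contain $W_G$, such that
\begin{equation}\label{eq:Fans}
(\sigma+W_{G\cap G'})\cap Q_{G'}\text{ is a union of cones of }\cF_{\tau'}\quad\text{for all }\tau'\preceq\tau,\ \sigma\in\cF_\tau.
\end{equation}
Such fans are obtained by descending induction on $\preceq$: cut $Q_{G'}$ by hyperplanes that define the finitely many cones in \eqref{eq:Fans} with $\tau\neq\tau'$. For $\sigma\in\cF_\tau$, define the \emph{cell}
\[
\Sigma(\tau,\sigma)=\big\{\,e^{-y}*u+h\ \big|\ y\in\sigma^\circ,\ u\in G^\circ,\ h\in\cS_M^\circ\big\}.
\]
For $z\in G^\perp$ and a circuit $c$ of $G$, let $\init_z\bc$ be the restriction of $\bc$ to the points where $z|_c$ is minimal. It equals $\bc$ if $z$ is constant on $c$. Otherwise it is nonnegative and nonzero, since the minimum is not attained at the inner point. Let $\init_zG$ be the cone generated by these vectors.

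\begin{thm}\label{thm:Cells}
Let $A$ be any support set.
\begin{enumerate}
\item[(a)] The cells with $U\neq\varnothing$ partition $\partial\cS_A$. The cell $\Sigma(\tau,\sigma)$ is an analytic submanifold, diffeomorphic to an open convex set of dimension $\dim G+\dim(\sigma/W_G)+|M|$.
\item[(b)] Its closure is the union of the cones $e^{-y}*\init_zG+\cS_M$ over all $y,z\in\sigma$.
\item[(c)] Let $\tau'=(U',G')$ with $U'$ facial. Then $\Sigma(\tau',\sigma')$ meets the closure of $\Sigma(\tau,\sigma)$ if and only if $\tau'\preceq\tau$ and $\sigma'\subset\sigma+W_{G\cap G'}$. In that case it is contained in this closure.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Propositions~\ref{prop:Types} and~\ref{prop:Immersion}.

(b) The ray through $e^{-(y+sz)}*\bc$ tends to the ray through $e^{-y}*\init_z\bc$ as $s\to\infty$, which gives one inclusion. Conversely, suppose that $f_k=\sum t_{c,k}\,e^{-y_k}*\bc+h_k$ lies in the cell and converges. Since $\cS_A$ is closed and pointed, all summands are bounded, and we may assume that they converge.

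Consider the linear forms $y_\alpha-y_{\alpha'}$, together with finitely many linear inequalities that define $\sigma$. After passing to a subsequence, each of these forms converges or tends to $\pm\infty$ along $y_k$. Let $\pi$ be the linear map that lists the convergent forms. As $\pi(\sigma)$ is closed, there is $y\in\sigma$ with $\pi(y)=\lim\pi(y_k)$. Choose a bounded sequence $y_k'\in\R^A$ with $\pi(y_k')=\pi(y_k)$, and put $z=y_k-y_k'$ for one large $k$. Then $\pi(z)=0$, and each divergent form has at $z$ the sign of its limit. In particular, $z\in\sigma$. All coordinate differences have the same limits along $y_k$ as along $y+sz$. Hence the ray through $e^{-y_k}*\bc$ tends to the ray through $e^{-y}*\init_z\bc$, which gives the other inclusion.

(c) Let $f\in F(\tau',y')^\circ$, with $y'\in(\sigma')^\circ$, be a limit of points $f_k\in\Sigma(\tau,\sigma)$. For large $k$ we have $f_k|_{M'}\in\cS_{M'}^\circ$, while $f_k|_{U'}\in\cS_{U'}$ by Lemma~\ref{lem:Facial}(a). So the smallest face of $\cS_A$ containing $f_k$ contains $\cS_{M'}$, and $U\subset U'$ by \eqref{eq:Monomials}.

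Write $f=\sum t_c\,e^{-y}*\init_z\bc+h$ as in (b). All summands lie in the face $F(\tau',y')$, which contains no monomial from $U$. Hence $t_c=0$ unless $\init_z\bc=\bc$. Thus $f\in F(\tau,y)$, and so $F(\tau',y')\subset F(\tau,y)$. Proposition~\ref{prop:Types}(c) gives $\tau'\preceq\tau$ and $y'\in\sigma+W_{G\cap G'}$. By \eqref{eq:Fans}, all of $\sigma'$ lies in $\sigma+W_{G\cap G'}$. Conversely, under these two conditions each $F(\tau',y')$ with $y'\in\sigma'$ lies in some $F(\tau,y)$ with $y\in\sigma$, and hence in the closure.
\end{proof}

Suppose that every point of $A$ on the relative boundary of $\cN$ is a vertex. This holds if $n=1$, and whenever all circuits are full-dimensional. Then a facial set is $A$ or a set of vertices. A boundary point with nonzero vertex coefficients must therefore have $U_1=A$, and part (c) applies to it. In general, the hypothesis in (c) is needed.

\begin{example}\label{ex:Frontier}
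Let $A=\{0,\dots,4\}$, write $t=e^x$, and let $G$ be the face with circuits $\{0,1,2\}$ and $\{2,3,4\}$. The polynomials
\[
f=t^2+t^2(t-1)^2\qquad\text{and}\qquad g=t^2+t^3+t^4
\]
both lie in $\cS^\circ_{\{2,3,4\}}$, the only cell of type $(\{0,1\},\{0\})$. They have the same sonc-support, with empty singular part. Now $f$ is the limit of $(t-\varepsilon)^2+t^2(t-1)^2\in\Sigma_G$ as $\varepsilon\to0^+$. But $g$ is not in the closure of $\Sigma_G$, since $a_3<0$ on $\Sigma_G$. Hence any stratification that satisfies the frontier condition, and in which $\Sigma_G$ is a union of strata, must separate $f$ from $g$.
\end{example}

\section{Degrees in the univariate case}\label{sec:Univariate}

Let $A\subset\Z$ with $N\geq3$. The faces of $\cR_A$ correspond bijectively to the subdivisions of $\cN$, that is, to their vertex sets $s_0<\dots<s_k$. The only facial set that contains a circuit is $A$. So a face is bounding if and only if each piece $A\cap[s_{i-1},s_i]$ has at least three points. The number of bounding faces is thus the number of compositions of $N-1$ into parts of size at least two. This is the Fibonacci number $F_{N-2}$, where $F_1=F_2=1$.

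Write the $i$-th piece as $s_{i-1}+g_iE_i$, where $E_i\subset\N$ has greatest common divisor one and largest element $\ell_i$. Put
\[
p_i=\ell_i-\min(E_i\setminus\{0\}),\qquad q_i=\max(E_i\setminus\{\ell_i\}).
\]

\begin{thm}\label{thm:Univariate}
For the bounding face $G$ with vertex set $s_0<\dots<s_k$,
\[
\deg\Delta_G=\sum_{j=0}^kq_1\cdots q_j\;p_{j+1}\cdots p_k .
\]
\end{thm}

\begin{proof}
Let $\varphi_j\in G^\perp$ be the piecewise linear function that is $1$ at $s_j$ and $0$ at the other $s_i$. These functions are nonnegative and sum to $1$. As the hypersurface $\{\Delta_G=0\}$ is invariant under $T_G$, the polynomial $\Delta_G$ is homogeneous of some degree $d_j$ for the weights $\varphi_j$. Thus $\deg\Delta_G=\sum d_j$, and the degree of $\Delta_G$ in $a_{s_j}$ is at most $d_j$.

If $\Delta_G(a)=0$, then by compactness of $X_G$ there is a nonzero $v$ in the closure of $T_G$ with $a*v\in\spn_\C G$. Suppose that $\supp a=\{s_0,\dots,s_k\}$. Pairing $a*v$ with the $\varphi_j$ shows that $v$ vanishes at every $s_j$, and then the binomial equations of $T_G$ force $v=0$. So $\Delta_G(a)\neq0$ for such $a$. Hence $\Delta_G$ has a monomial in the $a_{s_j}$ alone, which must be $\prod a_{s_j}^{d_j}$. Therefore $d_j$ is the degree of $\Delta_G$ in $a_{s_j}$.

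A generic line in the direction $\one_{s_j}$ meets the hypersurface in $d_j$ generic points. By biduality, each of them is a hyperplane tangent to $X_G$ at a single point, which lies in the torus. So $d_j$ is the number of critical points of $\ip{a}{v}/v_{s_j}$ on $T_G/\C^*$, for generic $a$.

This torus has coordinates $t_1,\dots,t_k$, given by $v_{s_{i-1}+g_im}=v_{s_{i-1}}t_i^m$ for $m\in E_i$. In these coordinates, our function is the sum of a function of $t_1,\dots,t_j$ and of $H_{j+1}$, where
\[
H_{k+1}=0,\qquad H_i=\sum_{m\in E_i\setminus\{0\}}a_{s_{i-1}+g_im}\,t_i^m+t_i^{\ell_i}H_{i+1}.
\]
For $i>j$ the critical equations are $\partial H_i/\partial t_i=0$. Solve them in the order $i=k,\dots,j+1$. Each has generic coefficients, and so has $p_i$ distinct nonzero roots. By symmetry, the equations for $i\leq j$ have $q_1\cdots q_j$ solutions.
\end{proof}

\begin{corollary}
For $A=\{0,\dots,d\}$ with $d\geq3$, the algebraic boundary of $\cS_A$ has $F_{d-1}+2$ components, and its degree is $(d+5)\,2^{d-4}+2$.
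\end{corollary}

\begin{proof}
The composition $(\ell_1,\dots,\ell_k)$ contributes the degree $(k+1)\prod(\ell_i-1)$. The sum of these numbers is the coefficient of $t^d$ in
\[
\sum_{k\geq0}(k+1)\Big(\frac{t}{1-t}\Big)^{2k}=\frac{(1-t)^4}{(1-2t)^2},
\]
which is $(d+5)\,2^{d-4}$. The two vertices contribute one hyperplane each.
\end{proof}

\section{Nonnegativity on $\R^n$}\label{sec:Polynomials}

Let $A\subset\N^n$. Call a point \emph{even} if it lies in $(2\Z)^n$, and \emph{odd} otherwise. We assume that all vertices of $\cN$ are even. The cone $\cC_A$ of sums of circuit polynomials that are nonnegative on $\R^n$ has the following description \cite{MCW21}, \cite[Proposition 2.5]{KNT21}. A vector $a$ lies in $\cC_A$ if and only if replacing $a_\beta$ by $-|a_\beta|$, for all odd $\beta$, gives an element of $\cS_A$. A \emph{sign vector} is an element $\epsilon\in\{\pm1\}^A$ that equals $1$ at all even points.

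\begin{thm}\label{thm:Polynomials}
The irreducible components of the algebraic boundary of $\cC_A$ are:
\begin{enumerate}
\item[(a)] the hyperplanes $a_\alpha=0$, where $\alpha$ is a vertex of $\cN$ such that all vertices of $\conv(A\setminus\{\alpha\})$ are even;
\item[(b)] the hypersurfaces $\Delta_G(\epsilon*a)=0$, where $\epsilon$ is a sign vector and $G$ is a bounding face such that all vertices of $\conv(A\setminus A_G)$ are even and each odd point of $A_G$ is the inner point of a circuit of $G$.
\end{enumerate}
Two pairs $(G,\epsilon)$ and $(G',\epsilon')$ give the same component if and only if $G=G'$ and $(\epsilon*\epsilon')|_{A_G}\in T_G$.
\end{thm}

\begin{proof}
For $B\subset A$, let $\Omega_B\subset\R^B$ be the open set where all odd coordinates are negative. The cone $\cS_B$ meets $\Omega_B$ if and only if all vertices of $\conv(B)$ are even. Indeed, vertex coefficients are nonnegative on $\cS_B$. Conversely, one can add up one agiform for each odd point, with that inner point and with vertices among those of $\conv(B)$. In particular, $\cC_A$ is full-dimensional.

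Similarly, $G$ meets $\Omega_{A_G}$ if and only if each odd point of $A_G$ is the inner point of a circuit of $G$. Necessity is clear. For sufficiency, write $G=G_\Lambda$. The vertices of $\Lambda$ in $A_G$ are then even, and we add up one circuit vector of $G$ for each odd point, with vertices among those of $\Lambda$. Since the sets $\Omega_B$ are open, both criteria also hold for the relative interiors. So the sheets that meet $\Omega_A$ are exactly those listed in (a) and (b).

The convex cone $\cC_A$ is invariant under sign vectors. Hence, for odd $\beta$, the hyperplane $a_\beta=0$ meets its interior, and meets $\partial\cC_A$ in a nowhere dense subset. It follows that $\partial\cC_A$ is the closure of $\bigcup_\epsilon\epsilon*(\partial\cS_A\cap\Omega_A)$. A nonempty open subset of a sheet has the same Zariski closure as the sheet, so Theorem~\ref{thm:Main} gives the list. The last claim follows from biduality, as $\{\Delta_G(\epsilon*a)=0\}$ is dual to the closure of the coset $\epsilon*T_G$.
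\end{proof}

\begin{example}
Let $A=\{0,\dots,2\delta\}$ with $\delta\geq1$. No hyperplane occurs, and the faces in (b) are those for which $s_0,\dots,s_k$ are even. For such a face, $T_G$ contains $2^k$ of the $2^\delta$ sign vectors, namely those with $t_i=\pm1$ in the coordinates of \S\ref{sec:Univariate}. The number of components is therefore $\sum_k\binom{\delta-1}{k-1}2^{\delta-k}=3^{\delta-1}$.
\end{example}

\section{On the number of components}\label{sec:Count}

\subsection{Dense support sets}
For a lattice polytope $\lambda$, let $\Vol(\lambda)$ be its volume, normalized with respect to the lattice points in its affine span.

\begin{prop}\label{prop:Volume}
Let $A\subset\Z^n$ be full-dimensional, and let $V=\Vol(\cN)$. The algebraic boundary of $\cS_A$ has degree $2^{O(V)}$, where the constant depends only on $n$.
\end{prop}

\begin{proof}
We first count subdivisions by a standard argument. We have $N\leq(n+1)V$. A regular triangulation is determined by its vertex of the secondary polytope \cite[Chapter 7]{GKZ94}, which is a vector in $\N^A$ with coordinate sum $(n+1)V$. Each regular subdivision is obtained from a regular triangulation by deleting some of its at most $(n+1)V$ walls. So there are $2^{O(V)}$ regular subdivisions, and $\cR_A$ has $2^{O(V)}$ faces.

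Let $G=G_\Lambda$ be bounding. The polynomial $\Delta_G$ divides the principal $\hat A_G$-determinant, which has degree $(1+\dim X_G)\deg X_G\leq N\deg X_G$ \cite[Chapter 10, \S1]{GKZ94}. It remains to bound $\deg X_G$.

Let $\lambda_1,\dots,\lambda_r$ be the cells of positive dimension that have a point of $A$ in their relative interior. Each circuit of $G$ lies in one of them. By Lemma~\ref{lem:Caratheodory}, we have $A\cap\lambda_i\subset A_G$, and $\spn G$ is the sum of the spaces of dependencies of the sets $A\cap\lambda_i$. The integral dependencies of $A\cap\lambda_i$ define a subtorus of $(\C^*)^{A_G}$, whose closure has degree at most $\Vol(\lambda_i)$ by Kushnirenko's theorem. The torus $T_G$ is the identity component of the intersection of these subtori. By B\'ezout's inequality \cite[Example 8.3.1]{Ful98},
\[
\deg X_G\leq\prod_i\Vol(\lambda_i)\leq2^{\sum_i\Vol(\lambda_i)}.
\]
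Refine $\Lambda$ to a lattice triangulation. The exponent is at most the sum of the volumes of all its simplices, of every dimension. A lattice $n$-simplex has fewer than $2^{n+1}$ nonempty faces, none of which has larger normalized volume. So the exponent is at most $2^{n+1}V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Count}(a)]
The upper bounds follow from Proposition~\ref{prop:Volume} and Theorem~\ref{thm:Polynomials}, as there are at most $2^N$ sign vectors.

For the lower bounds, let $X\subset A$ be any set of even points that contains the vertices of $\cN$. The heights $\|\alpha\|^2$ on $X$ induce a subdivision $\Lambda$ with vertex set $X$. The endpoints and the midpoint of an edge of $\Lambda$ form a circuit of $G_\Lambda$, and each point of $A\setminus X$ is the inner point of a circuit of $G_\Lambda$ with vertices in $X$. Hence $G_\Lambda$ has the single block $A$, and it satisfies Theorem~\ref{thm:Polynomials}(b). It determines $X$ as the set of points that are not inner points of its circuits. This gives at least $2^{\binom{n+\delta}{n}-n-1}$ components for both cones.
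\end{proof}

\subsection{Sparse support sets}
We show that three additional points can select any corner of a convex function on a segment, and that such choices can be made independently.

\begin{lemma}\label{lem:Pages}
Let $\psi$ be the convex envelope of a height function on a finite set $B\subset\Q^k$. Suppose that $\psi$ has $T\geq1$ corners in the interior of a segment with rational endpoints $\xi_0,\xi_1\in\conv(B)$. Then $\nu(2|B|+3s,\,k+2)\geq T^s$ for all $s\geq1$.
\end{lemma}

\begin{proof}
Replace $B$ by the vertices of the subdivision induced by $\psi$, together with the midpoints of the edges of a spanning tree of its graph. This at most doubles $|B|$. Now $\psi$ is the convex envelope of $\psi|_B$, and the circuits that are tight for $\psi$ cover and connect $B$. Let $A$ consist of $B$, embedded in $\R^k\times\{(0,0)\}$, and of the points
\[
\alpha_j=(-\xi_0,2,2j),\qquad\alpha_j'=(-\xi_1,2,2j),\qquad\beta_j=(0,1,j),\qquad j=1,\dots,s.
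\]
A dilation makes $A$ integral. Put $B_j=B\cup\{\alpha_j,\alpha_j',\beta_j\}$ and $\xi_t=(1-t)\xi_0+t\xi_1$.

For each $j$, choose a corner $\xi_{t_j}$ with $0<t_j<1$. There is $\eta_j\in\R$ such that $t\eta_j+\psi(\xi_t)$ attains its minimum $\mu_j$ over $[0,1]$ only at $t_j$. Let $y$ equal $\psi$ on $B$, and take the values $0$, $\eta_j$, $\mu_j/2$ at $\alpha_j$, $\alpha_j'$, $\beta_j$. A circuit in $B_j$ lies in $B$ or has inner point $\beta_j$. A convex representation of $\beta_j$ by the other points of $B_j$ has weights $(1-t)/2$ and $t/2$ at $\alpha_j$ and $\alpha_j'$, and the rest is half of a convex representation of $\xi_t$ by $B$. Hence $y|_{B_j}\in\cK_{B_j}$. There are tight circuits in $B_j$ with inner point $\beta_j$, and all of them have $t=t_j$. In particular, they contain $\alpha_j$ and $\alpha_j'$ and meet $B$.

Let $z$ be the maximum over $j$ of the linear functions $(\xi,p,q)\mapsto2jq-j^2p$. On $A$, the $j$-th function is maximal exactly on $B_j$. So a circuit is tight for $z$ if and only if it lies in some $B_j$. For large $\kappa$ we thus have $y+\kappa z\in\cK_A$, and its tight circuits are the circuits in the sets $B_j$ that are tight for $y$. They generate a face with the single block $A$, which determines $t_1,\dots,t_s$.
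\end{proof}

To obtain many corners from few points, we adapt the folding construction of Ben-Tal and Nemirovski \cite{BN01}; see also \cite{KP11}.

\begin{lemma}\label{lem:Folding}
For $k\geq1$ and $r\geq2$, there is a set $B\subset\Q^{2k}$ of $k(r+1)+1$ points that satisfies the hypothesis of Lemma~\ref{lem:Pages} with $T=r^k-1$.
\end{lemma}

\begin{proof}
Let $\rho(\theta)=(\cos\theta,\sin\theta)$. Choose $\theta>0$ with $\rho(\theta)$ rational and $r^k\theta<\pi/2$. Put $\theta_i=r^{k-i}\theta$, and let $Y_i\subset\R^2$ be the sector of angles in $[0,\theta_i]$. On $Y_0$, define
\[
\gamma(x)=\max_{0\leq l<r^k}\frac{\ip{\rho((l+\frac12)\theta)}{x}}{\cos(\theta/2)}.
\]
This function equals $1$ at each $\rho(l\theta)$, and it bends along the $r^k-1$ interior rays through these points.

Let $\phi_i\colon Y_{i-1}\to Y_i$ preserve lengths and replace an angle by its distance to $2\theta_i\Z$. This map is linear between consecutive multiples of $\theta_i$, and it satisfies $\gamma\circ\phi_i=\gamma$. It does not decrease inner products, and it sends each $\rho((l+\frac12)\theta)$ to a vector of the same form. For weights $\mu_{i0},\dots,\mu_{ir}\geq0$, put
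\[
x_i=\sum_j\mu_{ij}\,\rho(j\theta_i),\qquad x_i'=\sum_j\mu_{ij}\,\phi_i(\rho(j\theta_i)).
\]
Then $\gamma(x_i)\leq\gamma(x_i')$ and $\gamma(x_k)\leq\sum_j\mu_{kj}$. Both are equalities if only two consecutive indices $j$ carry weight.

For $1\leq i\leq k$ and $0\leq j\leq r$, let $\omega_{ij}\in(\R^2)^k$ have $\rho(j\theta_i)$ in factor $i$, have $-\phi_i(\rho(j\theta_i))$ in factor $i+1$ if $i<k$, and be zero elsewhere. Let $B$ consist of these points and the origin. Give the points $\omega_{kj}$ height $1$, and all others height $0$. We have $\sum\mu_{ij}\omega_{ij}=(x,0,\dots,0)$ if and only if $x_1=x$ and $x_{i+1}=x_i'$ for all $i<k$. So the least total height of such a combination is $\gamma(x)$. For small $x\in Y_0$, the remaining weight can be placed at the origin, and $\psi(x,0,\dots,0)=\gamma(x)$. Take the segment from $\varepsilon\rho(0)$ to $\varepsilon\rho(\theta_0)$ in the first factor, for a small rational $\varepsilon>0$.
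\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Count}(b)]
By \S\ref{sec:Univariate}, we have $\nu(N,2)\geq\nu(N,1)=F_{N-2}+2$. A subdivision of a planar set is determined by its graph, and there are $2^{O(N)}$ crossing-free graphs on $N$ given points \cite{ACNS82}. This settles $n\leq2$.

Let $n\geq3$. A face of $\cR_A$ is determined by at most $N$ circuits that span it. A circuit has at most $n+2$ points, so the logarithm of the number of circuits is $O(m\log(N/m))$. This gives the upper bound.

For the lower bound, let $N\geq20$ and $s=\lfloor N/6\rfloor$. If $n=3$, apply Lemma~\ref{lem:Pages} to $B=\{0,\dots,\lfloor N/5\rfloor\}$ with heights $\alpha^2$. If $n\geq4$, apply it to the set from Lemma~\ref{lem:Folding}, with
\[
k=\min\big(\lfloor(n-2)/2\rfloor,\lfloor N/20\rfloor\big),\qquad r=\lfloor N/(5k)\rfloor-1\geq3.
\]
In both cases $2|B|+3s\leq N$, and the dimension is at most $n$. We obtain $\log\nu(N,n)\geq s\log(\lfloor N/5\rfloor-1)$ in the first case, and $\log\nu(N,n)\geq s\log(r^k-1)$ in the second. Since $k=\Theta(m)$, both bounds are of order $mN\log(N/m)$.
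\end{proof}

\end{document}
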